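\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DC}{\textsc{Defective Coloring}}
\newcommand{\BP}{\textsc{Bin Packing}}
\newcommand{\EBP}{\textsc{Exact Bin Packing}}
\newcommand{\D}{\ensuremath{\Delta^*}}
\newcommand{\C}{\ensuremath{\chi_{\mathrm{d}}}}

\title{Hardness of Defective Coloring on Cographs by Exact Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\DC\ asks whether the vertices of a graph can be given $\C$ colors so that no
vertex has more than $\D$ neighbors of its own color. Belmonte, Lampis and
Mitsou proved that this problem is NP-complete on complete multipartite graphs,
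and hence on cographs. We give a half-page proof of their theorem, by a
reduction from unary \BP\ whose correctness follows from using one inequality
twice. The reduction has one color per bin. It therefore also shows that the
problem is W[1]-hard on these graphs when parameterized by $\C$, which answers
a question of the same authors.

We then turn to their two hardness results for split graphs, with fixed
$\D\ge1$ and with fixed $\C\ge2$, and give shorter versions of both proofs.
\end{abstract}

\section{Introduction}

The subject of this paper is \DC, also called \textsc{Improper Coloring}. The
input consists of a graph and integers $\C,\D$, and the task is to divide the
vertices into $\C$ classes, each inducing a subgraph of maximum degree at most
$\D$. The notion goes back to \citet{AJ85} and \citet{CCW86}. Its complexity
has been examined on planar graphs \citep{CGJ97}, on unit disk graphs
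\citep{HKS09}, and under structural parameters \citep{BLM18,LV23}. The survey of
\citet{Wood18} covers the combinatorial side.

For $\D=0$ the problem is \textsc{Graph Coloring}, which is easy on perfect
graphs. \citet{BLM22} showed that this tractability is lost, even on very small
subclasses, once $\D$ may be positive. The theorem that mainly concerns us is
theirs: \emph{\DC\ is NP-complete on complete multipartite graphs, and therefore
on cographs.} We know of no proof other than the original one. In particular,
\citet{LL21}, who give bounds and algorithms for this class of graphs, quote
the hardness result from that work.

The original proof starts from a version of \textsc{4-Partition} with four
kinds of items. It shifts the sizes by a different amount for each kind and
represents each item by a part of the graph, or by two parts if it is of the
smallest kind. Four claims, based on estimates that hold for large instances,
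show that every color class consists of five whole parts. The shifts are then
used to determine the kinds of these parts. Finally, the duplicated parts are
redistributed by reversing paths in an auxiliary digraph.

Our main contribution is a much shorter proof (Theorem~\ref{thm:cograph}). From
\citet{BLM22} we keep the representation of items by parts of shifted size, and
the plan of showing by counting that parts are monochromatic. What we add is a
large supply of \emph{dummy parts}, representing items of size zero. Padding
with zeros and adding a common offset is a familiar way to equalize
cardinalities in partition problems. Here it has another use: it makes the
counting exact. The size of a color class that meets a dummy part is limited by
the degree constraint, and a class that avoids the dummy parts has too few
vertices to choose from. The resulting upper bound equals the average size of a
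class, so every class attains it, and this leaves no room to split a part.
Thus the proof needs no kinds of items, no error terms and no recoloring.

The same reduction gives more than the original one. \citet{BLM22} solve the
problem on $n$-vertex cographs in time $n^{O(\C)}$ and ask whether there is an
FPT algorithm for the parameter $\C$. Our color classes can hold any number of
items, so the lower bounds for \BP\ with few bins, due to \citet{JKMS13} and
\citet{BDW26}, carry over. The problem is W[1]-hard, and the linear exponent is
optimal under the Exponential Time Hypothesis (ETH).

Finally, we reprove the other two hardness theorems of \citet{BLM22}, which
concern split graphs. The gain there is smaller: we keep the mechanisms of the
original reductions and make the gadgets symmetric, which shortens their
analysis. We do not revisit the algorithms of that paper.
Table~\ref{tab:results} lists what is proved here.

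\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
\textbf{Complete multipartite graphs} & \textbf{Split graphs}\\
\hline
NP-complete & NP-complete for each fixed $\D\ge1$\\
Theorem~\ref{thm:cograph} & Theorem~\ref{thm:split-def}\\
\hline
W[1]-hard for $\C$; no $n^{o(\C)}$ time under ETH
 & NP-complete for each fixed $\C\ge2$\\
Corollary~\ref{cor:param} & Theorem~\ref{thm:split-col}\\
\hline
\end{tabular}
\caption{The three theorems were first proved by \citet{BLM22}. To our
knowledge the corollary is new.}
\label{tab:results}
\end{table}

\section{Preliminaries and Definitions}

Graphs are finite and simple, and we write $[k]=\{1,\ldots,k\}$. In a
vertex-colored graph, the \emph{deficiency} of a vertex is the number of
neighbors that share its color.

\begin{definition}
A $(\C,\D)$-coloring of $G=(V,E)$ is a map $V\to[\C]$ under which every vertex
has deficiency at most $\D$. \DC\ is the problem of deciding, given $G$, $\C$
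and $\D$, whether such a map exists.
\end{definition}

A coloring can be checked in polynomial time, so the problem is in NP and we
only need to prove hardness.

A graph is \emph{complete multipartite} if its vertices can be partitioned into
\emph{parts} so that two vertices are adjacent exactly when they lie in
different parts. \emph{Cographs} are the graphs built from single vertices by
disjoint unions and complete joins. They include the complete multipartite
graphs, which are joins of edgeless graphs. A graph is \emph{split} if its
vertices can be partitioned into a clique and an independent set.

\section{NP-hardness on Cographs}

This section contains the main proof. We reduce from the following problem.

\begin{definition}
An instance of \EBP\ consists of positive integers $s_1,\ldots,s_m,k,B$,
written in unary, with $s_1+\cdots+s_m=kB$. The question is whether $[m]$ can be
partitioned into $k$ sets, called bins, such that $\sum_{i\in I}s_i=B$ for every
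bin $I$.
\end{definition}

Its special case with $m=3k$ and $B/4<s_i<B/2$ is \textsc{3-Partition}, which is
strongly NP-complete. This gives the only outside fact that the proof uses.

\begin{theorem}[\citealp{GJ79}]
\EBP\ is NP-complete.
\end{theorem}

\begin{theorem}\label{thm:cograph}
\DC\ is NP-complete on complete multipartite graphs, and hence on cographs.
\end{theorem}

\begin{proof}
Take an instance of \EBP\ and append \emph{dummy} items of size $s_i=0$ until
there are $k(m+1)$ items in all. Let $q=kB+1$. Let $G=(V,E)$ be the complete
multipartite graph with a part $V_i$ of size $q+s_i$ for each item $i$, and set
\[
\C=k,\qquad \D=mq+B.
\]
The construction is polynomial because the input is unary, and
\[
|V|=k(m+1)q+kB=k(\D+q).
\]

Suppose that a packing exists. Distribute the dummy items so that each bin holds
exactly $m+1$ items, and color each part by the bin of its item. Every color
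class has $(m+1)q+B=\D+q$ vertices. For any vertex of the class, at least $q$ of
these lie in its own part, so its deficiency is at most $\D$.

Conversely, consider a $(k,\D)$-coloring of $G$ and a color class $S$. A vertex
of $S\cap V_i$ is adjacent to all of $S\setminus V_i$, so
\begin{equation}\label{eq:key}
|S|\le \D+|S\cap V_i|\qquad\text{whenever } S\cap V_i\ne\emptyset.
\end{equation}
If $S$ meets a dummy part, then \eqref{eq:key} gives $|S|\le\D+q$. If it does
not, then $|S|\le|V_1|+\cdots+|V_m|=mq+kB<\D+q$. As the $k$ classes cover
$k(\D+q)$ vertices, \emph{every class has exactly $\D+q$ vertices}.

Now \eqref{eq:key} says that a class which meets a part contains at least $q$ of
its vertices. Each part has fewer than $2q$ vertices, so \emph{every part is
monochromatic}. The coloring therefore partitions the items into $k$ sets, and
each such set $I$ satisfies
\[
|I|\,q+\sum_{i\in I}s_i=\D+q=(m+1)q+B.
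\]
Both $\sum_{i\in I}s_i$ and $B$ lie between $0$ and $kB=q-1$, and they are
congruent modulo $q$, so they are equal. Discarding the dummy items leaves a
packing.
\end{proof}

Since $\C=k$, the reduction also transfers lower bounds in terms of the number
of bins. These are stated for ordinary \BP, in which $m$ items must be placed in
$k$ bins with load \emph{at most} $B$ each.

\begin{theorem}\label{thm:bp}
\BP\ with unary input is W[1]-hard parameterized by $k$ \citep{JKMS13}. Under
the ETH, \BP\ with a fixed number $k$ of bins cannot be solved in time
$2^{o(m)}B^{o(k)}$ \citep[Theorem~1.1]{BDW26}.
\end{theorem}

\begin{corollary}\label{cor:param}
On complete multipartite graphs with $n$ vertices, \DC\ is W[1]-hard
parameterized by $\C$, and under the ETH it cannot be solved in time
$n^{o(\C)}$.
\end{corollary}

\begin{proof}
Reject an instance of \BP\ if its total size exceeds $kB$. Otherwise, add items
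of size $1$ until the total is $kB$. The result is an equivalent instance of
\EBP\ with at most $kB$ items. The reduction above turns it into an instance
with $\C=k$ and $n=O(k^3B^2)$, which proves W[1]-hardness. For fixed $k$ we have
$n=O(B^2)$, so time $n^{o(\C)}$ would contradict the second part of
Theorem~\ref{thm:bp}.
\end{proof}

\section{Split Graphs}

We now treat split graphs, first with $\D$ fixed and then with $\C$ fixed. Both
proofs use the observation that a $(\C,\D)$-coloring gives each color to at most
$\D+1$ vertices of any clique.

\subsection{Hardness for Bounded Deficiency}

Fix $\D\ge1$ and let $d=\D+1$. Like \citet{BLM22}, we reduce from
\textsc{3-SAT}, using two colors per variable and a clique that fills every
color to capacity. The difference lies in the variable gadget.

Let $\phi$ have variables $x_1,\ldots,x_n$ and clauses of at most three
literals. We may assume that no clause mentions a variable twice. We build a
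split graph $G$ in polynomial time as follows.

\begin{itemize}
\item The clique $U$ is the disjoint union of sets $U_1,\ldots,U_n$ of size
$2d$.

\item Inside each $U_i$ we choose two sets $L(x_i)$ and $L(\neg x_i)$ of size
$d$ that are distinct but intersect. This is possible because $d\ge2$.

\item We let $\mathcal F$ consist of the sets $U_i\setminus\{u\}$, for all
$i\in[n]$ and $u\in U_i$, and the sets $\bigcup_{\ell\in c}L(\ell)$, for all
clauses $c$.

\item The independent set has one vertex $v_F$ for each $F\in\mathcal F$, with
neighborhood $U\setminus F$.
\end{itemize}

\begin{lemma}\label{lem:forward}
A satisfying assignment of $\phi$ yields a $(2n,\D)$-coloring of $G$.
\end{lemma}

\begin{proof}
For each $i$, let $\ell$ be the true literal of $x_i$. Give color $2i-1$ to
$L(\ell)$ and color $2i$ to the rest of $U_i$. Every $F\in\mathcal F$ contains
all $d$ clique vertices of some color, and we give that color to $v_F$. Each
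$v_F$ then has deficiency $0$, and each clique vertex has deficiency $\D$.
\end{proof}

\begin{lemma}\label{lem:backward}
A $(2n,\D)$-coloring of $G$ yields a satisfying assignment of $\phi$.
\end{lemma}

\begin{proof}
As $|U|=2nd$, the coloring partitions $U$ into $2n$ monochromatic \emph{blocks}
of size exactly $d$. No vertex of $U$ can have a further neighbor of its own
color. Hence each $F\in\mathcal F$ contains a block, namely the one with the
color of $v_F$.

In particular $U_i$ contains a block, and if $u$ lies in that block then
$U_i\setminus\{u\}$ contains another. This accounts for all $2n$ blocks, so each
block lies within some $U_i$. The block inside the set of a clause $c$ must
therefore equal $L(\ell)$ for some $\ell\in c$. Since blocks are disjoint,
$L(x_i)$ and $L(\neg x_i)$ are never both blocks. We can thus make true every
literal $\ell$ for which $L(\ell)$ is a block, and this satisfies $\phi$.
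\end{proof}

Together, Lemmas~\ref{lem:forward} and~\ref{lem:backward} give the following.

\begin{theorem}\label{thm:split-def}
For each fixed $\D\ge1$, \DC\ is NP-complete on split graphs.
\end{theorem}

\subsection{Hardness for Bounded Number of Colors}

\citet{BLM22} encode set splitting with two colors, force colors on the clique
by means of large independent sets, and absorb the other $\C-2$ colors in an
extra portion of the clique. We use their encoding and their forcing device,
but let all colors play the same role, so that none has to be absorbed.

\begin{theorem}\label{thm:split-col}
For each fixed $\C\ge2$, \DC\ is NP-complete on split graphs.
\end{theorem}

\begin{proof}
Write $k=\C$. Let $r=3$ if $k=2$, and $r=2$ otherwise. Given $r$-element subsets
$e_1,\ldots,e_m$ of a set $W$, it is NP-hard to decide whether $W$ has a
$k$-coloring in which no $e_j$ is monochromatic: this is \textsc{3-Set
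Splitting} for $k=2$ and graph $k$-colorability for $k\ge3$ \citep{Lov73,GJ79}.
By repeating sets we may assume that $m>(k-1)(r-1)$.

Set $\D=m+r-2$. The clique $K$ of our graph is the disjoint union of the sets
$C_i=\{v_{i,1},\ldots,v_{i,m}\}$ for $i\in[k]$. The independent set consists of
$W$ and disjoint sets $Z_1,\ldots,Z_k$ of $k\D+1$ new vertices each. We join
$v_{i,j}$ to the elements of $e_j$, and all of $Z_i$ to all of
$K\setminus C_i$. This takes polynomial time.

Given a coloring of $W$ with no monochromatic $e_j$, extend it by giving color
$i$ to $C_i\cup Z_i$. The deficiency is at most $(m-1)+(r-1)=\D$ in $K$, at most
$m\le\D$ in $W$, and $0$ in each $Z_i$.

Conversely, take a $(k,\D)$-coloring. All $k$ colors occur on $K$, because
$|K|=km>(k-1)(m+r-1)=(k-1)(\D+1)$. For each $i$, some color $c_i$ occurs more
than $\D$ times on $Z_i$. It is absent from $K\setminus C_i$, so it occurs on
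$C_i$. Hence $c_1,\ldots,c_k$ are distinct, they exhaust the colors, and all of
$C_i$ has color $c_i$. If all of some $e_j$ had color $c_i$, then $v_{i,j}$
would have deficiency at least $(m-1)+r>\D$. So no $e_j$ is monochromatic.
\end{proof}

\section{Conclusions}

With enough dummy parts, a defective coloring of a complete multipartite graph
is forced to be a bin packing. This accounts for the NP-hardness of \DC\ on
cographs and, under the ETH, for the exponent $\Theta(\C)$ in the running time
needed to solve it.

\citet{BLM22} also ask whether the problem is FPT on cographs when
parameterized by $\D$. Our reduction does not address this, since its value of
$\D$ grows with the number and the sizes of the items.

\begin{thebibliography}{99}

\bibitem[Andrews and Jacobson(1985)]{AJ85}
J.~A. Andrews and M.~S. Jacobson.
On a generalization of chromatic number.
\emph{Congressus Numerantium}, 47:33--48, 1985.

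\bibitem[Belmonte et~al.(2018)]{BLM18}
R.~Belmonte, M.~Lampis, and V.~Mitsou.
Parameterized (approximate) defective coloring.
In \emph{STACS 2018}, LIPIcs 96, pages 10:1--10:15, 2018.

\bibitem[Belmonte et~al.(2022)]{BLM22}
R.~Belmonte, M.~Lampis, and V.~Mitsou.
Defective coloring on classes of perfect graphs.
\emph{Discrete Mathematics and Theoretical Computer Science}, 24(1), \#1, 2022.
Preliminary version in WG 2017; arXiv:1702.08903.

\bibitem[Bringmann et~al.(2026)]{BDW26}
K.~Bringmann, A.~D\"urr, and K.~W\k{e}grzycki.
Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing
and multi-machine scheduling.
arXiv:2603.12999, 2026.

\bibitem[Cowen et~al.(1986)]{CCW86}
L.~J. Cowen, R.~H. Cowen, and D.~R. Woodall.
Defective colorings of graphs in surfaces: partitions into subgraphs of bounded
valency.
\emph{Journal of Graph Theory}, 10(2):187--195, 1986.

\bibitem[Cowen et~al.(1997)]{CGJ97}
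L.~Cowen, W.~Goddard, and C.~E. Jesurum.
Defective coloring revisited.
\emph{Journal of Graph Theory}, 24(3):205--219, 1997.

\bibitem[Garey and Johnson(1979)]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem[Havet et~al.(2009)]{HKS09}
F.~Havet, R.~J. Kang, and J.-S. Sereni.
Improper coloring of unit disk graphs.
\emph{Networks}, 54(3):150--164, 2009.

\bibitem[Jansen et~al.(2013)]{JKMS13}
K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter.
Bin packing with fixed number of bins revisited.
\emph{Journal of Computer and System Sciences}, 79(1):39--49, 2013.

\bibitem[Lampis and Vasilakis(2023)]{LV23}
M.~Lampis and M.~Vasilakis.
Structural parameterizations for two bounded degree problems revisited.
arXiv:2304.14724, 2023.

\bibitem[Lan and Lin(2021)]{LL21}
J.~Lan and W.~Lin.
On $t$-relaxed coloring of complete multi-partite graphs.
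arXiv:2106.07398, 2021.

\bibitem[Lov\'asz(1973)]{Lov73}
L.~Lov\'asz.
Coverings and colorings of hypergraphs.
In \emph{Proceedings of the Fourth Southeastern Conference on Combinatorics,
Graph Theory, and Computing}, pages 3--12, 1973.

\bibitem[Wood(2018)]{Wood18}
D.~R. Wood.
Defective and clustered graph colouring.
\emph{Electronic Journal of Combinatorics}, Dynamic Survey DS23, 2018.

\end{thebibliography}

\end{document}
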